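\documentclass[a4paper]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{pifont}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\setlist[enumerate]{label={\rm(\roman*)}}
\newcommand{\step}[1]{\par\medskip\noindent\ding{\numexpr191+#1\relax}\ }
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\noindent
{\Large\textbf{The deficiency problem for holomorphic curves\\[1mm] of order less than one}}
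\\[6mm]
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small\textbf{Abstract:}
We determine the largest possible sum of deficiencies of a holomorphic curve in $\PP^n$ of lower order $\lambda<1$ with respect to hypersurfaces in general position. For $\frac12<\lambda<1$ it equals $n(2-\sin\pi\lambda)$, and the same is true for $n$-valued algebroid functions. For transcendental, linearly non-degenerate curves of order $\rho<1$ we lower Cartan's bound $n+1$ by an explicit amount, which is asymptotically best possible as $\rho\to1$.}

\section{Introduction}

Let $f\colon\C\to\PP^n$ be a non-constant holomorphic curve with characteristic $T(r)$, and let $D$ be a hypersurface of degree $d$ that does not contain $f(\C)$. The deficiency of $D$ is the number
\begin{equation}\label{def}
	\delta(D):=1-\limsup_{r\to\infty}\frac{N(r,D)}{d\,T(r)},
\end{equation}
where $N(r,D)$ is the integrated counting function of the intersections of $f$ with $D$. When $n=1$, the curve is a meromorphic function, and R.~Nevanlinna's defect relation says that the deficiencies of all points add up to at most $2$.

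The \emph{deficiency problem} asks for the best bound when the lower order $\lambda$ of $f$ is prescribed. For meromorphic functions with $\lambda<1$ it was solved in 1973 by A.~Edrei \cite{E73}, following work of Edrei and W.H.J.~Fuchs \cite{EF}:
\begin{equation}\label{edrei}
	\sum_{a\in\PP^1}\delta(a)\le
	\begin{cases}
		1, & 0\le\lambda\le\frac12,\\[1ex]
		2-\sin\pi\lambda, & \frac12<\lambda<1,
	\end{cases}
\end{equation}
and these bounds are attained. The proof rests on the spread relation of A.~Baernstein \cite{B73}, which bounds from below the size of the set where $f$ is close to a deficient value.

In higher dimensions one considers targets in general position. H.~Cartan \cite{C} proved that $\sum\delta(D)\le n+1$ for hyperplanes and linearly non-degenerate curves. For arbitrary curves the bound is $2n$; this is due to E.I.~Nochka \cite{No} for hyperplanes and to A.~Eremenko and M.~Sodin \cite{ES} for hypersurfaces. The latter setting includes all $n$-valued algebroid functions. The deficiency problem for curves was taken up by K.~Niino \cite{Ni}, who showed for hyperplanes (even slowly moving ones) that
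\begin{equation}\label{niino}
	\sum\delta(D)\le n \quad\text{if } \lambda\le\tfrac12,
	\qquad\qquad
	\sum\delta(D)\le\lfloor 2n\lambda\rfloor+1 \quad\text{if } \lambda>\tfrac12.
\end{equation}
L.~Yang \cite{Y} obtained bounds for algebroid functions which are best possible for $\lambda\le\frac12$. The spread relation is by now also available for hypersurfaces; see \cite{QN} and the references there. To our knowledge, the exact bound for $n\ge2$ and $\frac12<\lambda<1$ has not been determined. The spread relation alone does not give it, since it leaves room for $\lfloor2n\lambda\rfloor$ targets of deficiency one.

Our main result, Theorem~\ref{main}, settles this case. We show that
\begin{equation}\label{intro1}
	\sum\delta(D)\le n(2-\sin\pi\lambda), \qquad \tfrac12<\lambda<1,
\end{equation}
for hypersurfaces of arbitrary degrees in general position. The bound is attained for all $n$ and $\lambda$, already by algebroid functions, and we find the deficiencies of every extremal curve.

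Our second result concerns transcendental, linearly non-degenerate curves. If such a curve has finite order $\rho$, then Cartan's theorem yields, for hyperplanes in general position,
\begin{equation}\label{cartan}
	\sum\delta(D)+\limsup_{r\to\infty}\frac{N_W(r)}{T(r)}\le n+1,
\end{equation}
where $N_W$ counts the inflection points, i.e.\ the zeros of the Wronskian. For $n=1$ and $\rho<\frac12$, D.F.~Shea \cite{S} showed that the upper limit in \eqref{cartan} is at least $\cos\pi\rho$. Eremenko and T.~Zhang \cite{EZ} recently proved, for every $n$, that it is positive if $\lambda<1$ and at least $1$ if $\rho=0$. In Theorem~\ref{nondeg} we obtain
\begin{equation}\label{intro2}
	\limsup_{r\to\infty}\frac{N_W(r)}{T(r)}\ge\frac{\Gamma(1-\frac\rho2)^2}{\Gamma(1-\rho)},
	\qquad 0\le\rho<1.
\end{equation}
The right-hand side is more than $0.79$ times the best constant, and the ratio tends to $1$ as $\rho\to0$ and as $\rho\to1$. We do not determine the best constant in \eqref{intro2} for $\rho>0$, nor the exact maximum of $\sum\delta(D)$ within the subclass of non-degenerate curves when $n\ge2$ and $\frac12<\rho<1$.

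To prove \eqref{intro1} we rescale the curve at P\'olya peaks and pass to subharmonic limit functions, a method that goes back to \cite{AB,ES}. Each target gives rise to a subset of the unit circle, and no point lies in more than $n$ of these sets. We measure the sets in two ways: by arc length, which gives the spread relation, and by a weight formed from the limit of the curve itself. A suitable linear combination of the two resulting inequalities is sharp. The proof of \eqref{intro2} uses the universal Pl\"ucker coordinates of S.N.~Karp and K.~Purbhoo \cite{KP}. The idea of applying them in value distribution theory is due to Eremenko and Zhang \cite{EZ}. What we add is a representation of the Cauchy kernel by a convex combination of divisors of the Wronskian.

The paper is arranged as follows. The limit functions are constructed in Section~\ref{s2}, and the two inequalities are derived in Section~\ref{s3}. Section~\ref{s4}, which is independent of these two sections, contains an estimate of a curve in terms of its inflection points. In Section~\ref{s5} we deduce the main theorems and give examples. The classical facts that we need about P\'olya peaks and the star function are stated in Appendix~\ref{app}.

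\subsection*{Notation}

\begin{itemize}[label=$\triangleright$,leftmargin=12pt]
\item
	We write $x^+:=\max\{x,0\}$. The Euclidean norm is denoted by $\|\cdot\|$, and the Lebesgue measure of $E\subseteq[-\pi,\pi]$ by $|E|$.
\item
	Circular means are written as $\M(r,u):=\frac1{2\pi}\int_{-\pi}^{\pi}u(re^{i\theta})\dd\theta$.
\item
	Subharmonic functions are not identically $-\infty$. The Riesz measure of $u$ is $\frac1{2\pi}\Delta u$.
\item
	In sums and products over zeros, each zero is repeated according to its multiplicity.
\item
	The letter $C$ stands for positive constants, which may change from line to line.
\end{itemize}

\section{Rescalings of a holomorphic curve}\label{s2}

\subsection{Characteristic and deficiencies}

Let $f\colon\C\to\PP^m$ be a non-constant holomorphic curve. We choose a reduced representation, i.e.\ a vector $F=(f_0,\ldots,f_m)$ of entire functions without common zeros such that $f=[F]$, and normalise it by $\|F(0)\|=1$. The characteristic
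\[
	T(r):=\M\bigl(r,\log\|F\|\bigr), \qquad r>0,
\]
is positive, continuous, non-decreasing and unbounded. The lower order $\lambda$ and the order $\rho$ of $f$ are the lower and upper limits of $\log T(r)/\log r$ as $r\to\infty$. The curve is transcendental if and only if $T(r)/\log r\to\infty$.

Let $D$ be a hypersurface with $f(\C)\not\subseteq D$, given by a homogeneous polynomial $Q$ of degree $d$. We scale $Q$ so that $|Q(x)|\le\|x\|^d$ and set
\[
	U_D:=\frac1d\log|Q(F)|.
\]
This function is subharmonic and satisfies $U_D\le\log\|F\|$. By Jensen's formula, \eqref{def} takes the form
\begin{equation}\label{def2}
	\delta(D)=1-\limsup_{r\to\infty}\frac{\M(r,U_D)}{T(r)}\in[0,1].
\end{equation}

\begin{definition}
	A family $\DD$ of hypersurfaces in $\PP^m$ is called \emph{$n$-admissible} for $f$ if none of them contains $f(\C)$ and no point of the closure of $f(\C)$ lies on more than $n$ of them.
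\end{definition}

\noindent
Hypersurfaces in general position in $\PP^n$ which do not contain the curve form an $n$-admissible family. The definition also covers curves in an $n$-dimensional projective variety, and targets in $n$-subgeneral position.

\subsection{Limits at P\'olya peaks}

The next proposition replaces the curve by finitely many subharmonic functions. Only the lower order enters; the order of $f$ may be infinite.

\begin{proposition}\label{limit}
	Let $f$ have lower order $\lambda<1$, let $\{D_1,\ldots,D_q\}$ be $n$-admissible for $f$, and set $\delta_0:=0$ and $\delta_j:=\delta(D_j)$ for $j\ge1$.

	If $\lambda=0$, then at most $n$ of the numbers $\delta_j$ are positive. If $\lambda>0$, then there exist subharmonic functions $u_0,\ldots,u_q$ on $\C$ with the following properties:
	\begin{enumerate}
	\item
		$u_j(z)\le u_0(z)\le C|z|^\lambda$ for all $z\in\C$ and all $j$;
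	\item
		for each $z\in\C$ there are at most $n$ indices $j$ with $u_j(z)<u_0(z)$;
	\item
		$\M(1,u_0)=1$, and $\M(t,u_j)\le(1-\delta_j)t^\lambda$ for all $t>0$ and $j\in\{0,\ldots,q\}$.
	\end{enumerate}
\end{proposition}

\begin{proof}
	Set $U_0:=\log\|F\|$ and $U_j:=U_{D_j}$. Choose $(r_k)$ as in Theorem~\ref{peaks} and define
	\[
		U_{j,k}(z):=\frac{U_j(r_kz)}{T(r_k)}, \qquad N_{j,k}(t):=\M(t,U_{j,k}).
	\]
	Let $\mu_{j,k}$ be the Riesz measure of $U_{j,k}$. We pass to subsequences without changing the notation.

\step1
	For $r_kt\ge1$ we have $N_{j,k}(t)\ge\M(1,U_j)/T(r_k)$, and this lower bound tends to $0$. From \eqref{def2} and \eqref{peak} we obtain $\limsup_kN_{j,k}(t)\le(1-\delta_j)t^\lambda$. Since $N_{j,k}$ is a convex function of $\log t$, we may assume that $N_{j,k}\to N_j$ locally uniformly on $(0,\infty)$. Then
	\begin{equation}\label{Nj}
		N_0(1)=1, \qquad 0\le N_j(t)\le(1-\delta_j)t^\lambda, \quad t>0.
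	\end{equation}
	For $0<s<t$, Jensen's formula reads
	\begin{equation}\label{jensen}
		N_{j,k}(t)-N_{j,k}(s)=\int_\C\log\frac{\max\{t,|a|\}}{\max\{s,|a|\}}\dd\mu_{j,k}(a).
	\end{equation}
	The integrand is non-negative, continuous and compactly supported, and for $t=es$ it equals $1$ when $|a|\le s$. Hence the masses of $\mu_{j,k}$ are bounded on each compact set, and we may assume that $\mu_{j,k}\to\mu_j$ vaguely on $\C$. Relation \eqref{jensen} then holds also for $N_j$ and $\mu_j$. In particular,
	\begin{equation}\label{mass}
		\mu_j\bigl(\{|a|\le s\}\bigr)\le(es)^\lambda, \qquad s>0.
	\end{equation}

\step2
	The functions $V_{j,k}:=U_{0,k}-U_{j,k}$ are non-negative and have circular means $N_{0,k}-N_{j,k}$. They are therefore bounded in $L^1(A)$ for each annulus $A=\{R^{-1}<|z|<R\}$. On $A$ we write $V_{j,k}$ as the logarithmic potential of $(\mu_{0,k}-\mu_{j,k})|_A$ plus a harmonic function. The potentials are bounded in $W^{1,1}(A)$, and hence relatively compact in $L^1(A)$. The harmonic parts are bounded in $L^1(A)$, and hence form a normal family. Thus we may assume that $V_{j,k}\to v_j$ in $L^1_{\rm loc}(\C\setminus\{0\})$ and almost everywhere. The limits satisfy
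	\begin{equation}\label{vj}
		v_j\ge0, \qquad \Delta v_j=2\pi(\mu_0-\mu_j) \ \text{ on } \C\setminus\{0\},
		\qquad \M(t,v_j)=N_0(t)-N_j(t) \ \text{ for a.e.\ } t.
	\end{equation}

	Let $J\subseteq\{1,\ldots,q\}$ have $n+1$ elements, and let $Q_j$, of degree $d_j$, be the polynomial defining $D_j$. The continuous function $[x]\mapsto\max_{j\in J}|Q_j(x)|^{1/d_j}/\|x\|$ has no zeros on the closure of $f(\C)$, which is compact. Hence $\min_{j\in J}(U_0-U_j)$ is bounded on $\C$. Since $T(r_k)\to\infty$, it follows that
	\begin{equation}\label{overlap}
		\min_{j\in J}v_j=0 \quad\text{a.e.}
	\end{equation}

\step3
	Suppose that $\lambda=0$. Each $N_j$ is a bounded convex function of $\log t$ on the whole line, and so it is constant. By \eqref{jensen}, $\mu_j$ vanishes on $\C\setminus\{0\}$. Thus $v_j$ coincides a.e.\ with a non-negative harmonic function on $\C\setminus\{0\}$, which must be constant. Its value is $1-N_j(1)\ge\delta_j$. Now \eqref{overlap} proves the assertion for $\lambda=0$.

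\step4
	Suppose that $0<\lambda<1$. By \eqref{mass}, $\mu_j$ has no mass at $0$, and
	\[
		u_j(z):=\int_\C\log\Bigl|1-\frac za\Bigr|\dd\mu_j(a)
	\]
	is a subharmonic function with Riesz measure $\mu_j$ which satisfies
	\[
		u_j(z)\le\int_0^\infty\frac{|z|\,(es)^\lambda}{s(s+|z|)}\dd s=C|z|^\lambda.
	\]
	Letting $s\to0$ in the limit form of \eqref{jensen} we find that
	\[
		\M(t,u_j)=\int_\C\log^+\frac t{|a|}\dd\mu_j(a)=N_j(t).
	\]
	Together with \eqref{Nj}, this proves (iii) and shows that $\M(t,|u_j|)\le Ct^\lambda$.

	According to \eqref{vj}, the function $v_j-(u_0-u_j)$ coincides a.e.\ with a harmonic function $h$ on $\C\setminus\{0\}$, and $\M(t,|h|)\le Ct^\lambda$ for all $t>0$. The Fourier coefficients of $\theta\mapsto h(te^{i\theta})$ have the form $\alpha+\beta\log t$ or $\alpha t^l+\beta t^{-l}$ with a positive integer $l$. As $0<\lambda<1$, all of them vanish. Hence $v_j=u_0-u_j$ a.e.

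	It follows that $u_j\le u_0$ a.e.\ and, by \eqref{overlap}, that $\max_{j\in J}u_j=u_0$ a.e.\ for every set $J$ as above. Inequalities between subharmonic functions that hold a.e.\ hold everywhere. This gives (i) and (ii).
\end{proof}

\section{Two inequalities for deficiencies}\label{s3}

We now turn the properties of the limit functions into constraints on the deficiencies. The first constraint is effective for small deficiencies, and the second for those close to $1$.

\begin{theorem}\label{two}
	Let $f$ be a holomorphic curve of lower order $\lambda\in(0,1)$, and let $\DD$ be $n$-admissible for $f$. Then
	\begin{align}
		\sum_{D\in\DD}\min\biggl\{1,\frac{\arccos(1-\delta(D))}{\pi\lambda}\biggr\} &\le n,
		\label{first}\\[1ex]
		\sum_{D\in\DD}\biggl(1-\frac{1-\delta(D)}{\sin\pi\lambda}\biggr)^{\!+} &\le n.
		\label{second}
	\end{align}
\end{theorem}

\begin{remark}
	Inequality \eqref{first} is the usual consequence of the spread relation; cf.\ \cite{E73,Ni,QN}. We include its proof because it takes only a few lines in the present setting. For $n=1$ it suffices to obtain \eqref{edrei}. The additional information that we use in higher dimensions is \eqref{second}.
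\end{remark}

\noindent
The proof relies on the following lemma. Its two parts are subharmonic forms of an estimate of Edrei and Fuchs \cite{EF} and of Baernstein's spread relation \cite{B73}, respectively.

\begin{lemma}\label{star}
	Let $0<\lambda<1$ and $0\le\gamma<1$. Let $u$ be subharmonic on $\C$, and assume that $u(z)\le C|z|^\lambda$ for $z\in\C$ and $\M(t,u)\le\gamma t^\lambda$ for $t>0$.
	\begin{enumerate}
	\item
		We have $\M(1,u^+)\le\gamma/\sin\pi\lambda$.
	\item
		Let $u_0\ge u$ be subharmonic on $\C$ with $\M(1,u_0)=1$ and $\M(t,u_0)\le t^\lambda$ for $t>0$. Then the set $E:=\{\theta\in[-\pi,\pi]\colon u(e^{i\theta})<u_0(e^{i\theta})\}$ satisfies
		\[
			|E|\ge2\min\Bigl\{\pi,\frac{\arccos\gamma}\lambda\Bigr\}.
		\]
	\end{enumerate}
\end{lemma}

\begin{proof}
	(i) Let $B$ be the function \eqref{starfn} for the pair $(u,0)$. Then $B(z)\le C|z|^\lambda$, and for $t>0$ we have $B(t)=0$ and $B(-t)=\M(t,u)\le\gamma t^\lambda$. Lemma~\ref{PL} with $b=\pi$ gives
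	\[
		B(e^{i\beta})\le\gamma\,\frac{\sin\lambda\beta}{\sin\pi\lambda}\le\frac\gamma{\sin\pi\lambda},
		\qquad 0\le\beta\le\pi.
	\]
	If $2\beta$ is the measure of $\{\theta\colon u(e^{i\theta})>0\}$, then the left-hand side equals $\M(1,u^+)$.

	(ii) Now let $B$ be the function \eqref{starfn} for the pair $(u_0,u)$, and set $b:=\min\{\pi,\lambda^{-1}\arccos\gamma\}$. Then $0<\lambda b\le\frac\pi2$ and $\gamma\le\cos\lambda b$. Since $u_0-u\ge0$, we have
	\[
		B(te^{i\beta})\le\M(t,u_0)\le t^\lambda \quad (0\le\beta\le\pi),
		\qquad
		B(t)=\M(t,u)\le t^\lambda\cos\lambda b.
	\]
	Lemma~\ref{PL} shows that $B(e^{i\beta})\le\cos\lambda(b-\beta)<1$ for $0\le\beta<b$. However, $u_0-u$ vanishes almost everywhere on the part of the unit circle outside $E$, so that $B(e^{i|E|/2})=\M(1,u_0)=1$. Therefore $|E|\ge2b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
	All terms are non-negative, and those with $\delta(D)=0$ vanish. Hence it is enough to treat a finite family $\{D_1,\ldots,D_q\}$ with positive deficiencies $\delta_j$. Let $u_0,\ldots,u_q$ be as in Proposition~\ref{limit}, and set
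	\[
		E_j:=\bigl\{\theta\in[-\pi,\pi]\colon u_j(e^{i\theta})<u_0(e^{i\theta})\bigr\}.
	\]
	No point belongs to more than $n$ of these sets. Thus
	\begin{equation}\label{pack}
		\sum_{j=1}^q\omega(E_j)\le n
	\end{equation}
	for every Borel probability measure $\omega$ on $[-\pi,\pi]$.

\step1
	Take for $\omega$ the normalised Lebesgue measure. Then \eqref{pack} and Lemma~\ref{star}\,(ii), applied with $u=u_j$ and $\gamma=1-\delta_j$, yield \eqref{first}.

\step2
	Set $P:=\M(1,u_0^+)$, which satisfies $P\ge\M(1,u_0)=1$, and take
	\[
		\mathrm d\omega(\theta):=\frac{u_0^+(e^{i\theta})}{2\pi P}\dd\theta.
	\]
	Outside $E_j$ we have $u_0(e^{i\theta})=u_j(e^{i\theta})$. With Lemma~\ref{star}\,(i) we obtain
	\[
		1-\omega(E_j)=\frac1{2\pi P}\int_{[-\pi,\pi]\setminus E_j}u_j^+(e^{i\theta})\dd\theta
		\le\M(1,u_j^+)\le\frac{1-\delta_j}{\sin\pi\lambda}.
	\]
	Since also $\omega(E_j)\ge0$, the term of \eqref{second} that belongs to $D_j$ is at most $\omega(E_j)$. Now \eqref{second} follows from \eqref{pack}.
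\end{proof}

\section{Inflection points}\label{s4}

In this section we estimate a linearly non-degenerate curve of order less than one by the zeros of its Wronskian. Let $F=(f_0,\ldots,f_n)$ be a vector of linearly independent entire functions, let $V$ be their linear span, and set $W:=\det(F,F',\ldots,F^{(n)})$. For $a\in\C$ with $W(a)\ne0$, the \emph{Cauchy kernel}
\begin{equation}\label{kernel}
	K(z,a):=\frac{\det\bigl(F(a),\ldots,F^{(n-1)}(a),F(z)\bigr)}{W(a)}
\end{equation}
is, as a function of $z$, the unique element of $V$ such that
\begin{equation}\label{kernel2}
	K(z,a)=\frac{(z-a)^n}{n!}+\mathrm O\bigl((z-a)^{n+1}\bigr), \qquad z\to a.
\end{equation}
We treat polynomials first and then pass to the limit.

\subsection{Spaces of polynomials}

We need the case of one-row partitions in \cite[Theorem~1.3\,(v)]{KP}; see also \cite[Section~3]{EZ} for the description of Pl\"ucker coordinates by derivatives. For $X\subseteq\{1,\ldots,\ell\}$ let $S_X$ be the group of those permutations of $\{1,\ldots,\ell\}$ that fix every point outside $X$.

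\begin{theorem}[Karp--Purbhoo]\label{KP}
	Assume that $f_0,\ldots,f_n$ are polynomials and that $W$ has the zeros $c_1,\ldots,c_\ell$, where $\ell\ge1$. Set
	\[
		\Delta_k:=\det\bigl(F(0),\ldots,F^{(n-1)}(0),F^{(n+k)}(0)\bigr), \qquad k\ge0.
	\]
	Then there exist a partition of $\ell$ with at most $n+1$ parts, a non-zero vector $v$ in the corresponding irreducible representation of the symmetric group, and $\alpha\in\C\setminus\{0\}$ such that
	\begin{equation}\label{eigen}
		\sum_{\substack{X\subseteq\{1,\ldots,\ell\}\\ \#X=k}}\ \prod_{i\notin X}(-c_i)\sum_{\sigma\in S_X}\sigma v
		=\alpha\Delta_k\,v, \qquad k\ge0.
	\end{equation}
\end{theorem}

\begin{proposition}\label{convex}
	Assume that $f_0,\ldots,f_n$ are polynomials, let $c_1,\ldots,c_\ell$ be the zeros of $W$, and let $W(a)\ne0$. Then there exist numbers $p_A\ge0$, $A\subseteq\{1,\ldots,\ell\}$, with sum $1$ such that
	\begin{equation}\label{mixture}
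		K(z,a)=\frac{(z-a)^n}{n!}\sum_Ap_A\prod_{i\in A}\frac{z-c_i}{a-c_i}, \qquad z\in\C.
	\end{equation}
\end{proposition}

\begin{proof}
	After a translation we may assume that $a=0$. If $\ell=0$, then $V$ consists of the polynomials of degree at most $n$, and the assertion is clear. Let $\ell\ge1$ and let $v$ be as in Theorem~\ref{KP}. The partition has at most $n+1$ parts. By Schur--Weyl duality we may therefore regard $v$ as a unit vector in $(\C^{n+1})^{\otimes\ell}$, where the symmetric group permutes the factors.

\step1
	By \eqref{kernel}, the derivative of order $n+k$ of $K(\cdot,0)$ at $0$ equals $\Delta_k/\Delta_0$. We take the inner product of \eqref{eigen} with $v$ and divide by the relation for $k=0$. Taylor's formula then gives
	\begin{equation}\label{taylor}
		K(z,0)=\frac{z^n}{n!}\sum_{X}\ \prod_{i\in X}\Bigl(-\frac z{c_i}\Bigr)
		\cdot\frac{n!}{(n+\#X)!}\sum_{\sigma\in S_X}\langle\sigma v,v\rangle .
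	\end{equation}

\step2
	For a unit vector $\xi\in\C^{n+1}$ let $P(\xi)$ be the orthogonal projection onto $\C\xi$, and let $\mathrm d\xi$ be the invariant probability measure on the unit sphere. We use a standard consequence of Schur's lemma. The operator $\int P(\xi)^{\otimes k}\dd\xi$ is self-adjoint, has trace $1$, commutes with the unitary group of $\C^{n+1}$, and its range consists of symmetric tensors. The symmetric tensors form an irreducible representation of dimension $\binom{n+k}k$. Hence this operator is $\binom{n+k}k^{-1}$ times the symmetrising projection. If $P_i(\xi)$ denotes $P(\xi)$ acting in the $i$th factor of $(\C^{n+1})^{\otimes\ell}$, we thus have
	\begin{equation}\label{schur}
		\int\prod_{i\in X}P_i(\xi)\dd\xi=\frac{n!}{(n+\#X)!}\sum_{\sigma\in S_X}\sigma.
	\end{equation}

\step3
	Inserting \eqref{schur} into \eqref{taylor} and summing over $X$ we obtain
	\[
		K(z,0)=\frac{z^n}{n!}\int\Bigl\langle\,\prod_{i=1}^\ell
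		\Bigl[\bigl(I-P_i(\xi)\bigr)+\Bigl(1-\frac z{c_i}\Bigr)P_i(\xi)\Bigr]v,v\Bigr\rangle\dd\xi.
	\]
	For fixed $\xi$ the operators $P_i(\xi)$ commute. Hence
	\[
		\Pi_A(\xi):=\prod_{i\in A}P_i(\xi)\prod_{i\notin A}\bigl(I-P_i(\xi)\bigr),
		\qquad A\subseteq\{1,\ldots,\ell\},
	\]
	are orthogonal projections with sum $I$. Expanding the product we arrive at \eqref{mixture} with $p_A:=\int\|\Pi_A(\xi)v\|^2\dd\xi$.
\end{proof}

\subsection{Entire functions of order less than one}

\begin{lemma}\label{entire}
	Assume that $f_0,\ldots,f_n$ have order less than one, and let $W(a)\ne0$. Then
	\begin{equation}\label{product}
		|K(z,a)|\le\frac{|z-a|^n}{n!}\prod_{W(c)=0}\max\Bigl\{1,\Bigl|\frac{z-c}{a-c}\Bigr|\Bigr\},
		\qquad z\in\C.
	\end{equation}
\end{lemma}

\begin{proof}
	For polynomials this follows from \eqref{mixture}. In general, let $F_l$ be the Taylor polynomial of $F$ of degree $l$ at $0$, with Wronskian $W_l$. Then $W_l\to W$ locally uniformly. For large $l$ we have $W_l(a)\ne0$, and the corresponding kernels satisfy $K_l(z,a)\to K(z,a)$.

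	Fix $s<1$ larger than the orders of all $f_j$. By Cauchy's estimates, each Taylor polynomial of $f_j$ is bounded on $\{|z|\le r\}$ by $2\max_{|z|=2r}|f_j(z)|$. Applying Cauchy's estimates also to the derivatives we get $\log|W_l(z)|\le C(1+|z|^s)$ with $C$ independent of $l$. Jensen's formula with centre $a$ now shows that, for large $l$ and all $t\ge1$, the function $W_l$ has at most $Ct^s$ zeros $c$ with $|c-a|\le t$. Consequently,
	\[
		\prod_{\substack{W_l(c)=0\\ |c-a|\ge R}}\max\Bigl\{1,\Bigl|\frac{z-c}{a-c}\Bigr|\Bigr\}
		\le\exp\Biggl(\,\sum_{\substack{W_l(c)=0\\ |c-a|\ge R}}\frac{|z-a|}{|c-a|}\Biggr)
		\le\exp\bigl(C|z-a|R^{s-1}\bigr)
	\]
	for $R\ge1$. Choose $R$ such that $W$ has no zeros with $|c-a|=R$. By Hurwitz's theorem, the zeros of $W_l$ with $|c-a|<R$ converge to those of $W$. We apply \eqref{product} to $F_l$, let $l\to\infty$, and then let $R\to\infty$.
\end{proof}

\noindent
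If $W$ vanishes to order $\ell_0\ge0$ at the origin, the counting function of its zeros is
\[
	N_W(r):=\ell_0\log r+\sum_{W(c)=0,\ c\ne0}\log^+\frac r{|c|}, \qquad r>0.
\]
Multiplying $F$ by a zero-free entire function does not change the zeros of $W$. Thus $N_W$ is well defined for a linearly non-degenerate curve.

\begin{theorem}\label{TN}
	Let $f\colon\C\to\PP^n$ be a linearly non-degenerate holomorphic curve of order less than one. Then
	\begin{equation}\label{TNeq}
		T(r)\le\frac1{2\pi}\int_{-\pi}^{\pi}N_W\Bigl(\frac r{|1-e^{i\varphi}|}\Bigr)\dd\varphi+n\log r+C,
		\qquad r\ge1.
	\end{equation}
\end{theorem}

\begin{proof}
\hfill
\step1
	We first choose the representation. The counting function of the zeros of $f_0$ is at most $T(r)+\mathrm O(1)$. Hence the canonical product of genus zero with these zeros has order less than one. After dividing $F$ by a zero-free entire function we may assume that $f_0$ is a constant multiple of this product. The Nevanlinna characteristic of $f_j/f_0$ is at most $T(r)+\mathrm O(1)$, and so all $f_j$ have order less than one. The same then holds for $W$, and $\sum_{c\ne0}|c|^{-1}<\infty$, where $c$ runs through the zeros of $W$.

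\step2
	Let $V_0\subseteq V$ be the span of the functions $K(\cdot,a)$ with $W(a)\ne0$. Being finite-dimensional, $V_0$ also contains $\partial_a^kK(\cdot,a)$ for $0\le k\le n$. By \eqref{kernel2}, the latter function has a zero of exact order $n-k$ at $a$. Hence $V_0=V$, and there are points $a_0,\ldots,a_n$ such that the functions $K(\cdot,a_j)$ form a basis of $V$.

	Let $a$ be one of these points. For a zero $c\ne0$ of $W$ we have
	\[
		\log^+\Bigl|\frac{z-c}{a-c}\Bigr|\le\log^+\Bigl|1-\frac zc\Bigr|+\frac{|a|}{|a-c|},
	\]
	and the last terms have a finite sum over $c$. Lemma~\ref{entire} therefore implies that
	\begin{equation}\label{pointwise}
		\log\|F(z)\|\le\sum_{c\ne0}\log^+\Bigl|1-\frac zc\Bigr|+(n+\ell_0)\log|z|+C, \qquad |z|\ge1.
	\end{equation}

\step3
	We use the identity $\log^+|w|=\frac1{2\pi}\int_{-\pi}^\pi\log|w-e^{i\varphi}|\dd\varphi$. For $w=1$ it says that $\log|1-e^{i\varphi}|$ has mean zero. For $w=1-z/c$ it yields, after averaging over $|z|=r$,
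	\begin{align*}
		\M\Bigl(r,\log^+\Bigl|1-\frac zc\Bigr|\Bigr)
		&=\frac1{2\pi}\int_{-\pi}^\pi\log\max\Bigl\{|1-e^{i\varphi}|,\frac r{|c|}\Bigr\}\dd\varphi\\[1ex]
		&=\frac1{2\pi}\int_{-\pi}^\pi\log^+\frac r{|c|\,|1-e^{i\varphi}|}\dd\varphi.
	\end{align*}
	Moreover, $\ell_0\log r$ is the mean of $\ell_0\log(r/|1-e^{i\varphi}|)$. Taking circular means in \eqref{pointwise} we obtain \eqref{TNeq}.
\end{proof}

\section{Defect relations}\label{s5}

We are now ready to prove the two results announced in the Introduction.

\subsection{Arbitrary curves}

\begin{theorem}\label{main}
	Let $f$ be a non-constant holomorphic curve of lower order $\lambda<1$, and let $\DD$ be a family of hypersurfaces that is $n$-admissible for $f$.
	\begin{enumerate}
	\item
		If $\lambda\le\frac12$, then $\sum_{D\in\DD}\delta(D)\le n$.
	\item
		If $\lambda>\frac12$, then
		\begin{equation}\label{maineq}
			\sum_{D\in\DD}\delta(D)\le n(2-\sin\pi\lambda).
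		\end{equation}
		Equality holds if and only if $n$ members of $\DD$ have deficiency $1$, another $n$ members have deficiency $1-\sin\pi\lambda$, and all others have deficiency $0$.
	\item
		If $\lambda>\frac12$ and $\DD$ has $q$ members, where $n\le q\le2n$, then
		\[
			\sum_{D\in\DD}\delta(D)\le q-(q-n)\sin\pi\lambda.
		\]
	\end{enumerate}
	For all $n$, $\lambda$ and $q$ as above, these bounds are attained by a curve in $\PP^n$ and hyperplanes in general position.
\end{theorem}

\begin{remark}
	For hyperplanes, item (i) is Niino's result \eqref{niino}. The function $2-\sin\pi\lambda$ is strictly convex on $[\frac12,1]$ and agrees with $2\lambda$ at both endpoints. Hence the bound in \eqref{maineq} is smaller than $2n\lambda$ by a positive multiple of $n$. For $\lambda=\frac34$, for instance, it equals $1.292\ldots\cdot n$, while \eqref{niino} gives $\lfloor1.5\,n\rfloor+1$.
\end{remark}

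\begin{proof}[Proof of Theorem~\ref{main}]
\hfill
\step1
	For $\lambda=0$, item (i) follows from Proposition~\ref{limit}. For $\lambda>0$ set
	\[
		\psi(\delta):=\frac{\arccos(1-\delta)}{\pi\lambda}, \qquad \delta\in[0,1].
	\]
	This function is increasing and strictly concave, with $\psi(0)=0$ and $\psi(1)=\frac1{2\lambda}$. If $\lambda\le\frac12$, then $\min\{1,\psi(\delta)\}\ge\delta$, and (i) follows from \eqref{first}.

\step2
	From now on let $\frac12<\lambda<1$, and set
	\[
		\kappa:=1-\sin\pi\lambda\in(0,1), \qquad \chi(\delta):=\frac{(\delta-\kappa)^+}{1-\kappa}.
	\]
	Since $\psi<1$, Theorem~\ref{two} says that
	\begin{equation}\label{both}
		\sum_{D\in\DD}\psi(\delta(D))\le n, \qquad \sum_{D\in\DD}\chi(\delta(D))\le n.
	\end{equation}
	The second of these relations and the inequality $\delta\le\kappa+(1-\kappa)\chi(\delta)$ give (iii).

\step3
	From $1-\kappa=\cos(\pi\lambda-\frac\pi2)$ we obtain $\psi(\kappa)=1-\frac1{2\lambda}$, and hence
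	\begin{equation}\label{sumone}
		\psi(\kappa)+\psi(1)=1.
	\end{equation}
	Define $b:=\kappa/\psi(\kappa)$ and $a:=1-b\,\psi(1)$. Clearly $b>0$. Strict concavity gives $\psi(1)<\psi(\kappa)/\kappa$, so that also $a>0$. The function
	\[
		\delta\mapsto a\,\chi(\delta)+b\,\psi(\delta)-\delta
	\]
	vanishes at $0$, $\kappa$ and $1$, and is strictly concave on each of the intervals $[0,\kappa]$ and $[\kappa,1]$. Therefore
	\begin{equation}\label{majorant}
		\delta\le a\,\chi(\delta)+b\,\psi(\delta), \qquad \delta\in[0,1],
	\end{equation}
	with equality only for $\delta\in\{0,\kappa,1\}$. We sum \eqref{majorant} over $\DD$ and use \eqref{both} and \eqref{sumone}:
	\[
		\sum_{D\in\DD}\delta(D)\le n(a+b)=n\bigl(1+b\,(1-\psi(1))\bigr)=n\bigl(1+b\,\psi(\kappa)\bigr)=n(1+\kappa).
	\]
	This is \eqref{maineq}.

\step4
	Suppose that equality holds in \eqref{maineq}. Then every deficiency belongs to $\{0,\kappa,1\}$, and both sums in \eqref{both} equal $n$ because $a,b>0$. The second sum is the number of members with deficiency $1$. If $l$ members have deficiency $\kappa$, the first sum is $n\psi(1)+l\psi(\kappa)$, and \eqref{sumone} shows that $l=n$. The converse is obvious.

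	Curves for which the bounds are attained are given in Example~\ref{extremal} below.
\end{proof}

\noindent
Let us apply the theorem to algebroid functions. We identify $\PP^n$ with the space of non-zero polynomials in $w$ of degree at most $n$, taken modulo constant factors. For $a\in\C$ let $H_a$ be the hyperplane of polynomials that vanish at $a$, and let $H_\infty$ consist of the polynomials of degree less than $n$. No $n+1$ of these hyperplanes have a common point.

A non-constant $n$-valued algebroid function is defined by an irreducible equation
\[
	f_n(z)w^n+\ldots+f_1(z)w+f_0(z)=0
\]
with entire coefficients that have no common zeros. It determines the curve $f=[f_0:\ldots:f_n]$, which lies in no $H_a$. The $a$-points of $w$ correspond to the intersections of $f$ with $H_a$, and the characteristic of $w$ equals $\frac1nT(r)+\mathrm O(1)$ by a theorem of G.~Valiron \cite{V}. Hence the deficiency $\delta(a,w)$ coincides with $\delta(H_a)$, and we obtain the following statement.

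\begin{corollary}\label{algebroid}
	If $w$ is an $n$-valued algebroid function of lower order $\lambda\in(\frac12,1)$, then
	\[
		\sum_{a\in\PP^1}\delta(a,w)\le n(2-\sin\pi\lambda).
	\]
\end{corollary}

\noindent
The next example shows that Theorem~\ref{main} and Corollary~\ref{algebroid} are sharp.

\begin{example}\label{extremal}
	For $0<\lambda<1$ consider the Lindel\"of function
	\[
		g(z):=\eta\prod_{k=1}^\infty\Bigl(1+\frac z{k^{1/\lambda}}\Bigr), \qquad \eta\ne0.
	\]
	Its order and lower order equal $\lambda$. The deficiency $\delta(0,g)$ is $0$ for $\lambda\le\frac12$ and $1-\sin\pi\lambda$ for $\lambda>\frac12$; see \cite{EF} or \cite[Chapter~4]{H}. For $\lambda=0$ take $g(z):=\eta z$. An entire function has at most countably many critical values, so we can choose $\eta$ such that $1+g$ has a simple zero. Now consider the equation
	\begin{equation}\label{exeq}
		\bigl(1-g(z)\bigr)w^n+\bigl(1+g(z)\bigr)=0.
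	\end{equation}
	It is irreducible since its $n$ solutions are permuted cyclically around a simple zero of $1+g$. The characteristic of the associated curve differs from that of $g$ by a bounded term. For $w=a$, the left-hand side of \eqref{exeq} equals $2$ if $a^n=1$, and it equals $2g(z)$ if $a^n=-1$. Thus
	\[
		\delta(H_a)=1 \quad\text{if } a^n=1, \qquad\quad
		\delta(H_a)=\delta(0,g) \quad\text{if } a^n=-1.
	\]
	These $2n$ hyperplanes give equality in (i) and (ii) of Theorem~\ref{main}. For (iii) we keep the first $n$ of them and $q-n$ of the others.
\end{example}

\subsection{Linearly non-degenerate curves}

The curve in Example~\ref{extremal} lies on a line. For non-degenerate curves we can use \eqref{cartan} together with the results of Section~\ref{s4}. For $0\le s<1$ set
\begin{equation}\label{cdef}
	c(s):=\biggl(\frac1{2\pi}\int_{-\pi}^\pi\frac{\mathrm d\varphi}{|1-e^{i\varphi}|^s}\biggr)^{-1}
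	=\frac{\Gamma(1-\frac s2)^2}{\Gamma(1-s)}.
\end{equation}
The function $-\log c$ is convex, and both it and its derivative vanish at $0$. Hence $c$ is non-increasing and $c\le1$.

\begin{theorem}\label{nondeg}
	Let $f\colon\C\to\PP^n$ be a transcendental, linearly non-degenerate holomorphic curve of order $\rho<1$. Then
	\begin{equation}\label{ram}
		\limsup_{r\to\infty}\frac{N_W(r)}{T(r)}\ge c(\rho).
	\end{equation}
	In particular, every family $\DD$ of hyperplanes in general position satisfies
	\begin{equation}\label{defnd}
		\sum_{D\in\DD}\delta(D)\le n+1-c(\rho).
	\end{equation}
\end{theorem}

\begin{remark}
\hfill
\begin{enumerate}
\item
	For $\rho=0$, relation \eqref{ram} is the inequality of Eremenko and Zhang \cite{EZ}. For $n=1$ it concerns the critical points of a meromorphic function. At $\rho=\frac12$, where Shea's bound vanishes, we have $c(\frac12)=0.847\ldots$
\item
	One can also estimate the terms of \eqref{taylor} one by one. This leads to $\log(1+|z/c|)$ in \eqref{pointwise} and to the constant $\sin(\pi\rho)/(\pi\rho)$ in \eqref{ram}, which is asymptotically smaller than $c(\rho)$ by the factor $\pi$ as $\rho\to1$.
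\item
	Inequality \eqref{defnd} is of interest for $\rho>\frac12$; for smaller orders Theorem~\ref{main}\,(i) is at least as strong.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{nondeg}]
	In view of \eqref{cartan} we only have to prove \eqref{ram}. Suppose that it fails. Then we can choose $s\in(\rho,1)$ and $\gamma_0,\gamma$ such that
	\[
		0\le\limsup_{r\to\infty}\frac{N_W(r)}{T(r)}<\gamma_0<\gamma<c(s)\le1.
	\]
	Let us write
	\[
		(\mathcal Ah)(r):=\frac1{2\pi}\int_{-\pi}^\pi h\Bigl(\frac r{|1-e^{i\varphi}|}\Bigr)\dd\varphi.
	\]
	The operator $\mathcal A$ preserves inequalities and constants, and maps $r^s$ to $r^s/c(s)$.

	We have $N_W\le\gamma_0T+C$ on $(0,\infty)$. Since $f$ is transcendental, also $n\log r\le(1-\frac{\gamma_0}\gamma)T(r)+C$. Inserting both estimates into \eqref{TNeq} we find a constant $C_1>0$ such that
	\[
		T(r)\le\gamma\,(\mathcal AT)(r)+C_1
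	\]
	for $r\ge1$. If we take $C_1\ge T(1)$, this holds for all $r>0$. Thus $h:=T-C_1/(1-\gamma)$ satisfies $h\le\gamma\mathcal Ah$. The function $h$ is continuous, negative near $0$, positive for large $r$, and $h(r)/r^s\to0$ as $r\to\infty$. Hence $L:=\sup_{r>0}h(r)/r^s$ is finite and positive. However,
	\[
		h(r)\le\gamma\,(\mathcal Ah)(r)\le\frac\gamma{c(s)}Lr^s, \qquad r>0,
	\]
	which gives $L\le\gamma L/c(s)<L$, a contradiction.
\end{proof}

\noindent
The last example shows how little room for improvement is left.

\begin{example}
	Let $0<\rho<1$, let $g$ be the Lindel\"of function of order $\rho$, and set
	\[
		f:=[1:z:\ldots:z^{n-1}:g].
	\]
	This curve is linearly non-degenerate, and its characteristic equals that of $g$ up to $\mathrm O(\log r)$. The deficiencies of the coordinate hyperplanes add up to $n+\delta(0,g)$. By \eqref{cartan}, the upper limit in \eqref{ram} is therefore at most $1$ if $\rho\le\frac12$, and at most $\sin\pi\rho$ if $\rho>\frac12$.

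	In the first case we have $c(\rho)\ge c(\frac12)>0.84$, and $c(\rho)\to1$ as $\rho\to0$. In the second case the reflection formula gives
	\[
		\frac{c(\rho)}{\sin\pi\rho}=\frac1\pi\,\Gamma(\rho)\,\Gamma\Bigl(1-\frac\rho2\Bigr)^2 .
	\]
	The right-hand side is logarithmically convex and has a critical point at $\rho=\frac23$. Its minimum is thus $\Gamma(\frac23)^3/\pi=0.790\ldots$, and it tends to $1$ as $\rho\to1$.

	Consequently, for $\frac12<\rho<1$ and every $n$, the supremum of $\sum\delta(D)$ over non-degenerate curves of order $\rho$ and hyperplanes in general position lies between $n+1-\sin\pi\rho$ and $n+1-0.79\sin\pi\rho$. As $\rho\to1$, it equals $n+1-\pi(1-\rho)+\mathrm O((1-\rho)^2)$, uniformly in $n$.
\end{example}

\appendix
\section{P\'olya peaks and a theorem of Baernstein}\label{app}

Here we state the classical results that are used in Sections~\ref{s2} and \ref{s3}. The first is the existence of P\'olya peaks; see \cite{E65,DS}.

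\begin{theorem}\label{peaks}
	Let $T\colon(0,\infty)\to(0,\infty)$ be continuous, non-decreasing and unbounded, and assume that $\lambda:=\liminf_{r\to\infty}\log T(r)/\log r$ is finite. Then there exists a sequence $r_k\to\infty$ such that
	\begin{equation}\label{peak}
		\limsup_{k\to\infty}\frac{T(tr_k)}{T(r_k)}\le t^\lambda \qquad\text{for every } t>0.
	\end{equation}
\end{theorem}

\noindent
The second is the subharmonicity of the star function \cite{B73,B74}.

\begin{theorem}[Baernstein]
	Let $u_1,u_2$ be subharmonic on $\C$. For $t>0$ and $0\le\beta\le\pi$ set
	\begin{equation}\label{starfn}
		B(te^{i\beta}):=\sup_{|E|=2\beta}\frac1{2\pi}\int_E(u_1-u_2)(te^{i\theta})\dd\theta+\M(t,u_2),
	\end{equation}
	where $E$ runs through measurable subsets of $[-\pi,\pi]$. Then $B$ is subharmonic in the open upper half-plane and continuous on its closure with the origin removed.
\end{theorem}

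\noindent
We apply this theorem together with the following form of the Phragm\'en--Lindel\"of principle.

\begin{lemma}\label{PL}
	Let $0<\lambda<1$ and $0<b\le\pi$. Let $B$ be subharmonic in the sector $\{0<\arg z<b\}$ and continuous on its closure with the origin removed, and assume that $B(z)\le C|z|^\lambda$. Let $H(te^{i\beta})=t^\lambda(\alpha_1\cos\lambda\beta+\alpha_2\sin\lambda\beta)$ with real $\alpha_1,\alpha_2$. If $B\le H$ on the two bounding rays, then $B\le H$ in the sector.
\end{lemma}

\begin{proof}
	Choose $s\in(\lambda,1)$. The function $G(te^{i\beta}):=t^s\cos s(\beta-\frac b2)$ is harmonic and at least $t^s\cos\frac{s\pi}2$ in the sector. For $\varepsilon>0$, the subharmonic function $B-H-\varepsilon G$ has a non-positive upper limit at every boundary point, including $0$ and $\infty$. By the maximum principle it is non-positive. Now let $\varepsilon\to0$.
\end{proof}

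{\footnotesize
\begin{thebibliography}{99}

\bibitem{AB} J.M.~Anderson and A.~Baernstein II, The size of the set on which a meromorphic function is large, \emph{Proc. London Math. Soc.} (3) 36 (1978), 518--539.

\bibitem{B73} A.~Baernstein II, Proof of Edrei's spread conjecture, \emph{Proc. London Math. Soc.} (3) 26 (1973), 418--434.

\bibitem{B74} A.~Baernstein II, Integral means, univalent functions and circular symmetrization, \emph{Acta Math.} 133 (1974), 139--169.

\bibitem{C} H.~Cartan, Sur les z\'eros des combinaisons lin\'eaires de $p$ fonctions holomorphes donn\'ees, \emph{Mathematica (Cluj)} 7 (1933), 5--31.

\bibitem{DS} D.~Drasin and D.F.~Shea, P\'olya peaks and the oscillation of positive functions, \emph{Proc. Amer. Math. Soc.} 34 (1972), 403--411.

\bibitem{E65} A.~Edrei, Sums of deficiencies of meromorphic functions, \emph{J. Analyse Math.} 14 (1965), 79--107.

\bibitem{E73} A.~Edrei, Solution of the deficiency problem for functions of small lower order, \emph{Proc. London Math. Soc.} (3) 26 (1973), 435--445.

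\bibitem{EF} A.~Edrei and W.H.J.~Fuchs, The deficiencies of meromorphic functions of order less than one, \emph{Duke Math. J.} 27 (1960), 233--249.

\bibitem{ES} A.~Eremenko and M.~Sodin, The value distribution of meromorphic functions and meromorphic curves from the point of view of potential theory, \emph{St. Petersburg Math. J.} 3 (1992), 109--136.

\bibitem{EZ} A.~Eremenko and T.~Zhang, Holomorphic curves of finite lower order with few inflection points, arXiv:2609.38032.

\bibitem{H} W.K.~Hayman, \emph{Meromorphic Functions}, Clarendon Press, Oxford, 1964.

\bibitem{KP} S.N.~Karp and K.~Purbhoo, Universal Pl\"ucker coordinates for the Wronski map and positivity in real Schubert calculus, arXiv:2309.04645.

\bibitem{Ni} K.~Niino, General defect relations of holomorphic curves, \emph{Trans. Amer. Math. Soc.} 289 (1985), 99--113.

\bibitem{No} E.I.~Nochka, On the theory of meromorphic functions, \emph{Soviet Math. Dokl.} 27 (1983), 377--381.

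\bibitem{QN} Si Duc Quang and Nguyen Thi Nhung, Spread relation for slowly moving hypersurfaces and growth of holomorphic curves into projective varieties with radially distributed targets, arXiv:2612.08095.

\bibitem{S} D.F.~Shea, On the frequency of multiple values of a meromorphic function of small order, \emph{Michigan Math. J.} 32 (1985), 109--116.

\bibitem{V} G.~Valiron, Sur la d\'eriv\'ee des fonctions alg\'ebro\"{\i}des, \emph{Bull. Soc. Math. France} 59 (1931), 17--39.

\bibitem{Y} L.~Yang, Further results on the deficiencies of algebroid functions, \emph{Bull. Austral. Math. Soc.} 47 (1993), 341--346.

\end{thebibliography}
}

\end{document}
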